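# Exact stripe ground states at the reorientation transition of magnetic films of any thickness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A film with a perpendicular easy axis leaves the in-plane state by forming stripe domains. These stripes are usually obtained from trial functions or from a linear stability analysis. We prove that, in an interval of anisotropies beyond the transition, they are the exact ground state of the full three-dimensional micromagnetic energy: every other periodic configuration, however large its period, has a higher energy. The result holds at every thickness for a volume anisotropy. For ultrathin films it also holds with a surface anisotropy and with an in-plane field. The transition is continuous, and the ground state always has a flux-closing component.

## 1 Introduction

The dipolar energy pulls the magnetization of a film into the plane, and a uniaxial anisotropy can pull it out. When the two nearly balance, the film lowers its energy by tilting the magnetization up and down in alternate regions. Exchange sets the size of these regions, and experiments show them to be stripes.

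For a monolayer, Politi [1] added a variable amplitude to the trial function of Yafet and Gyorgy [2]. He found that stripes grow continuously from the in-plane state at the spin-wave threshold. Later treatments of this regime also start from one-dimensional profiles [3, 4]. For thicker films the linear instability was calculated by Muller, Brown and Murayama [5–7] (see [8]), and again by Clarke [9]. None of these calculations excludes curved stripes, dislocations or two-dimensional patterns. The question is delicate because a whole circle of wave vectors becomes soft at once.

The rigorous work on this film energy that we know concerns energy scaling and the onset of domains at strong anisotropy [10]. Exact stripes have been established for scalar models: those with rapidly decaying interactions [11, 12] and, recently, the sharp-interface Ohta–Kawasaki and Yukawa energies [13, 14]. We know of no published proof for Heisenberg spins with the dipolar interaction.

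Here we give such a proof near the transition, with no assumption on the shape of the competing configurations and no thin-film approximation. Section 2 states the result. Section 3 shows that a single wavelength goes soft, whatever the thickness. Section 4 compares the stripes with all other configurations, and Section 5 adds a magnetic field.

## 2 Ground states at zero temperature

Lengths are measured in units of $\sqrt{J/\Omega}$, where $J$ and $\Omega$ are the exchange and dipolar constants of [1]. The film is $\mathbb R^2\times I$, with $I=(-d/2,d/2)$ and coordinates $(x,z)$. A configuration is a unit vector field $m=(m_\parallel,m_3)$ of class $H^1$, periodic in $x$ with respect to some lattice. The lattice is arbitrary, and a ground state minimizes the energy over all lattices.

We write $\langle\cdot\rangle$ for the average in $x$, $(v,w)=\langle\int v\cdot w\,dz\rangle$ and $\|v\|^2=(v,v)$. The energy per unit area is

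$$E(m)=\|\nabla m\|^2-Q\|m_3\|^2-\kappa\sum_\pm\langle m_3(\cdot,\pm d/2)^2\rangle+\|\nabla\varphi[m]\|^2. \tag{1}$$

Here $Q$ is the volume anisotropy (the ratio $f$ of [1]) and $\kappa$ is the surface anisotropy. The field $\nabla\varphi[m]$ is the orthogonal projection of $m\mathbf 1_I$ onto gradients, and its norm is taken over all $z\in\mathbb R$.

Expression (1) is a quadratic form, which we also apply to fields of arbitrary length. It decouples the part $v^+$ of a field ($v_\parallel$ even and $v_3$ odd in $z$) from the part $v^-$ of opposite parity. Constants implied by $O(\cdot)$ and $\lesssim$ are locally uniform in $d,\kappa$ and never depend on the lattice.

### 2.1 The in-plane state

Consider a Fourier component with wave vector $\xi$ and $k=|\xi|>0$. Its in-plane part perpendicular to $\xi$ costs only exchange energy. Write the rest as $(ib(z)\xi/k,\,a(z))$. The energy of this part is $\mathcal F_k(a,b)-Q\|a\|^2$, where we may take $a,b$ real and

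$$\mathcal F_k=B[a]+k^2\|a\|^2+\|b'\|^2+k^2\|b\|^2+S,\qquad B[a]=\|a'\|^2-\kappa\sum_\pm a(\pm d/2)^2, \tag{2}$$

$$S=\max_\zeta\Big\{2\int_I(a\zeta'+kb\zeta)-\int_{\mathbb R}(\zeta'^2+k^2\zeta^2)\Big\}. \tag{3}$$

Formula (3) is Brown's variational principle [15]. Let $\lambda_1<\lambda_2<\lambda_3$ be the lowest eigenvalues of $B$; their eigenfunctions are even, odd and even. Define

$$\Lambda(k)=\min_{\|a\|=1}\mathcal F_k(a,b),\qquad Q_c=\inf_{k>0}\Lambda(k).$$

Clearly $\Lambda(k)\ge\lambda_1+k^2$. Taking for $\zeta$ the zero-mean primitive of $a$ gives $S+\|b'\|^2\ge1-O(kd)$, so $\liminf_{k\to0}\Lambda\ge\lambda_1+1$. On the other hand, take $b=0$ and for $a$ the positive ground state of $B$. Then $S=1-\frac k2\iint e^{-k|z-z'|}a(z)a(z')$, and $\Lambda(k)<\lambda_1+1$ for small $k$. Therefore $Q_c$ is attained at some $k_c>0$, and

$$Q_c<\lambda_1+1. \tag{4}$$

The component $\xi=0$ has energy $B[a]+(1-Q)\|a\|^2+\|v_\parallel'\|^2$. Summing over all components, as in the Luttinger–Tisza method [16], we obtain

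$$E(m)\ge(Q_c-Q)\|m_3\|^2.$$

So the uniform in-plane states are ground states for $Q\le Q_c$, and the only ones for $Q<Q_c$.

For $Q>Q_c$ they are not ground states. Indeed, take a critical mode and put

$$V(\theta,z)=(-b(z)\sin\theta,\ a(z)\cos\theta),\qquad \|a\|=1. \tag{5}$$

With $\theta=k_cx_1$, the state $(m_1,m_3)=\varepsilon V$, $m_2>0$ has energy $\frac12(Q_c-Q)\varepsilon^2+O(\varepsilon^4)$.

### 2.2 Beyond the variational theory

We call a film *regular* if three conditions hold:

- $\Lambda$ is minimal at only one $k_c$, and $\Lambda''(k_c)>0$;
- the critical mode is unique up to sign;
- in this mode $a$ is even and $b$ is odd.

**Theorem.** *A film is regular if $\kappa=0$, for every $d>0$. It is also regular if $d\le2$ and $0\le\kappa d\le2$.*

*For every regular film there is $\delta_0>0$, locally uniform in $d$ and $\kappa$, with the following property. If $0<Q-Q_c<\delta_0$, there is a stripe configuration*

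$$m^*=(-\varepsilon b(z)\sin kx_1,\ 1,\ \varepsilon a(z)\cos kx_1)+O(\varepsilon^2),$$

*independent of $x_2$, such that $E(m)\ge E_*:=E(m^*)$ for every configuration $m$. Equality holds only if $m$ is obtained from $m^*$ by a translation and a rotation about the $z$ axis. Moreover*

$$Q-Q_c=\Gamma\varepsilon^2+O(\varepsilon^4),\qquad k=k_c+O(\varepsilon^2),\qquad E_*=-\tfrac14\Gamma\varepsilon^4+O(\varepsilon^6), \tag{6}$$

*where $\Gamma=\|\nabla|V|^2\|^2>0$ is evaluated at $k_c$.*

If both anisotropies are nonnegative at the transition, (4) gives $0<\lambda_1+1\le1-2\kappa/d$. The condition $\kappa d\le2$ is then automatic for $d\le2$.

As a check, take $d$ small, $\kappa=0$, $a$ constant and $b=0$. Then $\mathcal F_k\simeq1+k^2-kd/2$, whose minimum is $1-d^2/16$, at $k=d/4$. For a monolayer $d^2=\Omega/J$, and these are the values $f_m$ and $\bar q$ of [1].

## 3 Soft mode and film thickness

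The exact equations for the critical mode are transcendental. In [9] the parity of the mode is assumed and the equations are solved numerically. Convexity will give us regularity without solving them. The two parities decouple in $\mathcal F_k$, so we treat them separately.

### 3.1 A convexity argument

In the variables $t=k^2$ and $\beta=kb$,

$$\mathcal F=B[a]+t\|a\|^2+\mathcal C,\qquad \mathcal C=\|\beta\|^2+\|\beta'\|^2/t+S.$$

Each term of $\mathcal C$ is jointly convex in $(t,a,\beta)$. For $S$ this holds because (3) is a maximum of affine functions.

Suppose that no critical mode has odd $a$. Choose a critical mode $(t_0,a_0,\beta_0)$ with $\|a_0\|=1$ and the smallest $t_0$. We claim that the film is regular if

$$\lambda_1+\lambda_3>B[a_0]+Q_c-t_0. \tag{7}$$

Write $a=sa_0+\alpha$, with $\alpha$ even and orthogonal to $a_0$, and $\beta=s\beta_0+\eta$. The function $\mathcal F-Q_c\|a\|^2$ vanishes, with its first derivatives, at $(t_0,sa_0,s\beta_0)$. Expand about this point and drop the nonnegative convexity remainder of $S$:

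$$\mathcal F-Q_c\|a\|^2\ge B[\alpha]+(t-Q_c)\|\alpha\|^2+\|\eta\|^2+\frac1t\Big\|\eta'-s\frac{t-t_0}{t_0}\beta_0'\Big\|^2 .$$

Two orthonormal even functions have total $B$-energy at least $\lambda_1+\lambda_3$. Hence $B[\alpha]\ge(\lambda_1+\lambda_3-B[a_0])\|\alpha\|^2$. By (7), the first two terms control $\|\alpha\|^2$ when $t>t_0$ or $t$ is close to $t_0$.

The functions $\eta,\beta_0$ are odd, and $\beta_0\ne0$ (Section 3.4). By Poincaré's inequality, the last two terms control $\|\eta\|^2+s^2(t-t_0)^2$. So the critical mode is unique and $\Lambda$ grows quadratically near $k_c$. Being a simple eigenvalue, $\Lambda$ is analytic there. This proves the claim.

### 3.2 Ultrathin films with surface anisotropy

Let $d\le2$ and $0\le\kappa d\le2$. A constant trial function gives $\lambda_1\le-2\kappa/d$. The eigenvalue $\lambda_2$ is concave in $\kappa$, equals $\pi^2/d^2$ at $\kappa=0$, and vanishes at $\kappa=2/d$. It follows that $\lambda_2-\lambda_1\ge4/d^2\ge1$.

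Within even functions the Dirichlet condition is a single constraint. Therefore $\lambda_3\ge\pi^2/d^2>\lambda_1+2$.

By (4), every critical mode has $B[a]\le Q_c<\lambda_1+1$. This excludes odd $a$, and it gives (7).

### 3.3 Films of arbitrary thickness

Now let $\kappa=0$. Rescale lengths so that $I=(-\pi/2,\pi/2)$, and put $P=d^2/\pi^2$. Then $\lambda_1,\lambda_2,\lambda_3=0,1,4$. The term $S$ acquires a factor $P$, and the threshold becomes $PQ_c$, which we write as $1+R$. A normalized critical mode satisfies

$$1+R=\|a'\|^2+t+G,\qquad G=\|b'\|^2+t\|b\|^2+PS. \tag{8}$$

Let $\phi$ be the maximizer in (3), so that $S=\int(\phi'^2+t\phi^2)$. Stationarity in $t$ at fixed $\beta$ gives $t=\|b'\|^2+Pt\int\phi^2$. Hence

$$\|b'\|^2\le t\le\|b'\|^2+PS. \tag{9}$$

We first bound $R$. The trial mode $k=1$, $a=\gamma+\cos z$, $b=-\sin z$ has no volume charges, and $S=\gamma^2(1-e^{-\pi})$. Therefore

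$$R\,(\pi/2+4\gamma+\pi\gamma^2)\le3\pi/2+P\gamma^2\quad\text{for all real }\gamma.$$

This forces $R<3$, and then $t<2$ by (8) and (9). When $R>0$, the discriminant condition gives

$$P\ge\pi R+\frac{8R^2}{\pi(3-R)}\ge\frac{15R}{2(3-R)}. \tag{10}$$

Next we bound $S$ from below. Let $\zeta$ be the zero-mean primitive of $a$, continued outside $I$ by decaying exponentials. Inserting multiples of $\zeta$ in (3),

$$1\le k\Big|\int_I b\zeta\Big|+\sqrt S\,\Big(1+t\|\zeta\|^2+2k\,\zeta(\pi/2)^2\Big)^{1/2}. \tag{11}$$

*Odd $a$ is impossible.* In this case $\|a'\|\ge1$, so $R\ge t+\|b'\|^2+PS$. Consequently $R>0$, $t\le R/2$ and $k\|b'\|\le R/2$. By (10), $S\le2(3-R)/15$.

The functions $b,\zeta$ are even and $\zeta$ has zero mean. Hence $\|\zeta\|\le\frac12$ and $|\int b\zeta|\le\frac14\|b'\|$. Also $\zeta(\pi/2)=\frac2\pi\int_0^{\pi/2}za\,dz$, so $2\zeta(\pi/2)^2\le\pi/6$. The last bracket in (11) is therefore at most

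$$(1+k/2)^2\le\tfrac32(1+t/2)\le\tfrac32(1+R/4).$$

Now (11) implies $1-R/4\le(1-R/8)^2\le(1+R/4)(3-R)/5$. This means $R^2/4-R+2\le0$, which is false for every $R$.

*Even $a$ satisfies (7).* By (8), condition (7) reads $2t+G>2R-2$. This is obvious for $R\le1$, so let $R>1$.

Now $b,\zeta$ are odd. Thus $\|b\|\le\|b'\|$, $\|\zeta\|\le1$ and $2\zeta(\pi/2)^2\le\pi/2$. The bracket in (11) is at most $(1+k)^2<6$. With $y=k\|b\|$ we obtain $1\le y+\sqrt{6S}$. Using (9),

$$2t+G\ge\tfrac32(t+\|b'\|^2)+y^2+PS\ge3y+y^2+\tfrac P6(1-y)_+^2 .$$

For $y\ge1$ this is at least $4>2R-2$. For $y<1$, minimize the quadratic in $y$ and use (10):

$$2t+G\ge4-\frac{25}{4(1+P/6)}\ge4-\frac{25(3-R)}{12+R}>2R-2 .$$

So the film is regular at every thickness.

Two consequences are worth noting. First, $t<2$ means that the domain width at the transition exceeds $d/\sqrt2$. Kittel's regime of domains much narrower than the thickness, recalled in [1], is never reached at onset.

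Second, $Q_c(d)$ is continuous and strictly decreasing, by scaling. It tends to $1$ as $d\to0$ (Section 2.1) and it is smaller than $4\pi^2/d^2$. Each $Q\in(0,1)$ therefore has a critical thickness, and the Theorem describes the ground state just above it.

### 3.4 Flux closure

We return to the original units and to any $\kappa$. Take a mode with even $a$ that attains $\Lambda(k)$. We show that **the functions $1,b,a^2,b^2$ are linearly independent**. In particular $b\ne0$ and $\Gamma>0$.

In $I$ the mode obeys

$$-a''+(k^2-\Lambda)a+\phi'=0,\qquad -b''+k^2b+k\phi=0,\qquad -\phi''+k^2\phi=kb-a'.$$

At $z=d/2$ we have $a'=\kappa a$ and $b'=0$, and $\phi'$ jumps by $-a$.

If $b=0$, then $\phi=0$ and $a'=0$, and the jump condition gives $a=0$. If $a$ is constant, then $\phi$ and $b=k\phi$ are linear, so $b=0$ again. Both cases are thus excluded.

By parity it remains to exclude a nontrivial relation $c_1^2a^2-c_2^2b^2=c_3$ with complex constants. The functions $c_1a\pm c_2b$ are entire, of exponential type, and their product is $c_3$.

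- If $c_3=0$, one factor vanishes identically, and parity gives $c_1=c_2=0$.
- If $c_3\ne0$, the factors have no zeros and are therefore exponentials. So $a\propto\cosh sz$ and $b\propto\sinh sz$, with $s\ne0$. Then $b'(d/2)=0$ gives $a(d/2)=0\ne a'(d/2)$, contradicting $a'=\kappa a$.

## 4 Stripes at the reorientation transition

From now on the film is regular. We describe an arbitrary configuration as a stripe pattern with variable amplitude, phase and direction, plus a remainder. This is the language of modulation theory [17], but our estimates will not assume that the modulation is slow. As in proofs of crystallization [18] and in calibrations [14], the main point is that the terms linear in the distortion cancel.

### 4.1 The stripe solution

We look for $m^*=(U_1,m_2,U_3)$ depending on $\theta=kx_1$ and $z$, with $m_2=\sqrt{1-|U|^2}$. We require $U_1$ to be odd and $U_3$ even in each variable, and $U(\theta+\pi,z)=-U(\theta,z)$. The energy is $E(U)+\|\nabla m_2\|^2$. Its stationarity conditions, for all test functions $v,\zeta$, are

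$$E(U,v)=(\mu,U\cdot v),\qquad(\nabla m_2,\nabla\zeta)=(\mu,m_2\zeta). \tag{12}$$

The multiplier $\mu$ has density $-\Delta m_2/m_2$ in the bulk and $\partial_{\rm out}m_2/m_2$ on the two faces. Pairings with $\mu$ include both parts.

Work in $H^s$ with $s$ large. The nonlinearity $\mu U$ is analytic and of third order. The linear part is a Robin Laplacian plus an operator of order zero, so it is Fredholm of index zero. By regularity, its kernel at $(k_c,Q_c)$ is spanned by $V$.

We may therefore apply the Lyapunov–Schmidt reduction [19]. Let $V$ denote the mode (5) at wave number $k$. Define $\varepsilon$ by requiring that $U_3-\varepsilon a\cos\theta$ be orthogonal to $a\cos\theta$. The reduced energy is analytic in $(\varepsilon^2,k,Q)$ and equals

$$\varepsilon^2\Big[\tfrac12(\Lambda(k)-Q)+\tfrac14\Gamma(k)\varepsilon^2+O\big((|\Lambda(k)-Q|+\varepsilon^2)^2\big)\Big].$$

We make it stationary in both $\varepsilon$ and $k$. Since $\Lambda''(k_c)>0$, the implicit function theorem gives $Q$ and $k$ as functions of $\varepsilon^2$, and (6) follows.

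Write $m_2=c+g$, where $c$ is the mean of $m_2$ over $\theta$ and $z$. In any fixed $C^N$ norm,

$$U-\varepsilon V=O(\varepsilon^3),\qquad g,\ \mu,\ c-1=O(\varepsilon^2).$$

Both $g$ and $\mu$ are even in $\theta$ and in $z$.

We also need a nonnegative form whose zero modes lie at the actual wave number $k$. Put

$$E_0=E+E_1,\qquad E_1(v)=p\|v_3\|^2+p'\|\nabla_\parallel v_3\|^2 .$$

Choose $p,p'=O(\varepsilon^2)$ so that $\Lambda(k')-Q+p+p'k'^2$ has a double zero at $k'=k$. For small $\varepsilon$ this function is positive at every other $k'$. Hence $E_0\ge0$ and $E_0(V,\cdot)=0$.

### 4.2 Modulated stripes

Let $\psi=re^{i\theta}$ be a complex field and $n$ a planar vector field. Both are smooth periodic functions of $x$, bounded by fixed constants. The Fourier transform of $n$ is supported in $|\xi|\le k_c/2$.

Let $\tau(n)$ be a smooth function with $|\tau|\le1$, equal to $n/|n|$ for $|n|\ge\frac12$. Let $\nu$ be $\tau$ rotated by $-\pi/2$. A pair such as $U$ will also denote the vector $U_1\nu+U_3e_3$. Define

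$$\rho=r/\varepsilon,\qquad\chi=\frac{2\rho^2}{1+\rho^2},$$

$$M_0=c\tau+rV,\qquad C=\chi g\tau+\rho(U-\varepsilon V),\qquad M=M_0+C=(c+\chi g)\tau+\rho U .$$

For a configuration $m$, put $w=m-M$. Its distance from perfect stripes is measured by

$$\mathcal D=|\nabla\psi-ik\nu\psi|+|\nabla n|+\varepsilon|r-\varepsilon|+\mathbf 1_{|n|<1/2},$$

$$D^2=\langle\mathcal D^2\rangle+\|\nabla\varphi[\tau]\|^2+\|w\|_{H^1}^2 .$$

We will prove two estimates for small $\varepsilon$. For every choice of $\psi$ and $n$,

$$E(m)=E_0(m-C)+\langle\overline W(\rho)\rangle+O(\varepsilon D^2),\qquad \overline W(\rho)-E_*\gtrsim\varepsilon^2(r-\varepsilon)^2, \tag{13}$$

where $\overline W$ is given in (19). For a suitable choice of $\psi$ and $n$,

$$D^2\lesssim E_0(m-C)+\varepsilon^2\langle(r-\varepsilon)^2\rangle. \tag{14}$$

Together they give $E(m)-E_*\gtrsim D^2$. If $D=0$, then $n$ is constant, $\psi=\varepsilon e^{i(k\nu\cdot x+\theta_0)}$ and $m=M$. So (13) and (14) imply the Theorem. Their proofs use three elementary facts.

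*Derivatives.* Call $X(\psi,n,z)$ a $\lambda$-profile if $X$ and its first four $\theta$-derivatives are $\lambda$-Lipschitz in $(\psi,n)$. Thus $M_0$ is an $O(1)$-profile and $C$ is an $O(\varepsilon)$-profile. By the chain rule,

$$\nabla_\parallel X=k\nu\,\partial_\theta X+O(\lambda\mathcal D),\qquad\operatorname{div}(\nu\,\partial_\theta X)=k\,\partial_\theta^2X+O(\lambda\mathcal D). \tag{15}$$

*Averaging.* The $j$-th harmonic $X_j$ of $X$ in $\theta$ is an $O(\lambda/j^2)$-Lipschitz function for $j\ne0$. The same chain rule gives

$$(\Delta+j^2k^2)X_j=\operatorname{div}O(\lambda\mathcal D/j^2)+O(\lambda\mathcal D/|j|).$$

Let $\Pi$ be a bounded Fourier multiplier of compact support. Suppose that $X_0=0$ and that the support stays away from $|\xi|=|j|k$ for all harmonics present in $X$. Dividing by $j^2k^2-|\xi|^2$ and summing over $j$,

$$\|\Pi X\|\lesssim\lambda D. \tag{16}$$

*Stray fields.* A pair $(X_1,X_3)(\theta,z)$ with zero $\theta$-mean has the Helmholtz decomposition

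$$(X_1,X_3)\mathbf 1_I=(k\Phi_\theta+\Psi_z,\ \Phi_z-k\Psi_\theta),$$

where $\Phi,\Psi$ are continuous and decay exponentially in $|z|$. By (15),

$$rX=\nabla(r\Phi)+\big(r\Psi_z\nu,\ -\operatorname{div}(r\Psi\nu)\big)+O(\mathcal De^{-k|z|}),$$

with an error proportional to the size of $X$. The middle field is divergence free.

For the component along $\tau$, write $g=\partial_\theta g_1+g_0'(z)$. Since $g$ has zero mean, we can take $g_0(\pm d/2)=0$. Then

$$\chi g\tau=k^{-1}\nabla^\perp(\chi g_1)+\big(\chi g_0'\tau,\ -g_0\operatorname{div}(\chi\tau)\big)+O(\varepsilon\mathcal D).$$

The first two fields carry no volume or surface charges. Let $\Phi_C$ and $\Phi_0$ be the potentials $r\Phi$ belonging to $\rho(U-\varepsilon V)$ and to $rV$. They are odd in $z$, and we have shown

$$\|\nabla(\varphi[C]-\Phi_C)\|\lesssim\varepsilon D,\qquad\|\nabla(\varphi[M_0]-\Phi_0)\|\lesssim D. \tag{17}$$

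### 4.3 The energy of an arbitrary configuration

We prove (13). Since $|m|=1$, we may subtract $(\chi\mu,|m|^2-1)$ from the energy. Expanding in $w$ gives $E(m)-E_0(m-C)=T_0+2T_1+T_2$, where

$$T_0=E(C,C+2M_0)-E_1(M_0)-(\chi\mu,|M|^2-1),$$
$$T_1=E(C,w)-E_1(M_0,w)-(\chi\mu,M\cdot w),$$
$$T_2=-E_1(w)-(\chi\mu,|w|^2).$$

Clearly $T_2=O(\varepsilon^2D^2)$.

In $T_1$, use (15) and (17) and integrate by parts once in $x$. Up to $O(\varepsilon D^2)$, this replaces each operator by its one-dimensional version at fixed $\rho$ and $n$. Equations (12) and $E_0(V,\cdot)=0$ then give

$$T_1=\big((1-\chi)\mu,\ (\rho U+\chi g\tau)\cdot w\big)+O(\varepsilon D^2).$$

The coefficient of $w$ is $O(\varepsilon^3|\rho-1|)=O(\varepsilon\mathcal D)$. Hence $T_1=O(\varepsilon D^2)$.

**Reduction of $T_0$ to a local expression.** For any fields $X,X'$ and potentials $\Phi,\Phi'$,

$$(\nabla\varphi[X],\nabla\varphi[X'])=(X,\nabla\Phi')+(X',\nabla\Phi)-(\nabla\Phi,\nabla\Phi')+(\nabla(\varphi[X]-\Phi),\nabla(\varphi[X']-\Phi')).$$

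Apply this to $C$ and $C+2M_0$. By (17), the last term is $O(\varepsilon D^2)$. What remains of $T_0$ is the average of a polynomial of degree two in $\nabla\psi-ik\nu\psi$ and $\nabla n$.

Its quadratic terms, and the contribution of the set $|n|<\frac12$, are $O(\varepsilon D^2)$. Elsewhere the frame $\nu,\tau$ is orthonormal. The terms linear in $\nabla n$, $\tau\cdot\nabla\rho$ or $\tau\cdot\nabla\theta$ then multiply a $\tau$-component, even in $z$, by a $\nu$-component or a potential, odd in $z$. They integrate to zero. With $\omega=\nu\cdot\nabla\theta-k$, we obtain

$$T_0=\langle W(\rho,\theta)+W_1(\rho,\theta)\,\omega+W_2(\rho,\theta)\,\nu\cdot\nabla\rho\rangle+O(\varepsilon D^2).$$

Here $W$ and $W_1$ are linear combinations of $\rho^2,\chi,\chi^2,\chi^3$, and $W_2$ is a linear combination of their $\rho$-derivatives. The coefficients are smooth functions of $\theta$ of size $O(\varepsilon^4)$. By reflection symmetry, $W$ and $W_1$ are even in $\theta$ and $W_2$ is odd.

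Let $\overline W(\rho)$ be the $\theta$-mean of $W$. Let $Z$ be the zero-mean $\theta$-primitive of $(W-\overline W)/k$. Then

$$0=\langle\operatorname{div}(Z\nu)\rangle=\langle W-\overline W+Z_\theta\,\omega+Z_\rho\,\nu\cdot\nabla\rho+Z\operatorname{div}\nu\rangle .$$

The last term is the product of $\nabla n$, which is supported in $|\xi|\le k_c/2$, and an $O(\varepsilon^2)$-profile of zero $\theta$-mean. By (16) its average is $O(\varepsilon^2D^2)$. Absorbing $Z_\theta$ and $Z_\rho$ into $W_1$ and $W_2$ preserves their form and parity. We arrive at

$$E(m)=E_0(m-C)+\langle\overline W(\rho)+W_1\omega+W_2\,\nu\cdot\nabla\rho\rangle+O(\varepsilon D^2). \tag{18}$$

**The potential $\overline W$.** This is the value of $T_0$ for constant $\rho,n$ and $\theta=k\nu\cdot x$. Put $A=\|\nabla g\|^2$ and $N=(\mu,|U|^2)$, both evaluated on $m^*$. By (12), $E(U)=N$ and $(\mu,m_2g)=A$. So $E_*=A+N$, and

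$$\overline W=\chi^2A+\rho^2N-\chi\,\big(\mu,(c+\chi g)^2+\rho^2|U|^2-1\big).$$

Substituting $c+\chi g=m_2+(\chi-1)g$ gives

$$\overline W-E_*=-(\chi-1)^2A-(\chi-1)(\rho^2-1)N-\chi(\chi-1)^2(\mu,g^2). \tag{19}$$

We have $A=\frac14\Gamma\varepsilon^4+O(\varepsilon^6)$ and $(\mu,g^2)=O(\varepsilon^6)$. Since $|U|^2=2m_2(1-m_2)+(1-m_2)^2$, equation (12) also gives $N=-2A+O(\varepsilon^6)$. Finally $\chi-1=(\rho^2-1)/(\rho^2+1)$. For small $\varepsilon$ it follows that

$$\overline W-E_*\ge\frac A2\,\frac{(\rho^2-1)^2}{\rho^2+1}\ge\frac A2(\rho-1)^2 .$$

This is the inequality in (13).

**The linear terms.** We claim that $W_1$ and $W_2$ vanish at $\rho=1$. Identity (18) holds for all $m,\psi,n$, so we may test it on chosen examples. In both tests below $n=ce_2$.

First take $m=m^*$ and $\psi=\varepsilon(1+s\eta_1)e^{i(kx_1+s\eta_2)}$, where $\eta_1,\eta_2$ are smooth periodic functions of $kx_1$. Then $D=O(s)$ and $\langle\overline W\rangle=E_*+O(s^2)$. Also $E_0(m-C)=O(s^2)$, because $m-C$ differs by $O(s)$ from a null vector of $E_0$. The terms of order $s$ in (18) must cancel:

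$$\langle W_1(1,\theta)\eta_2'+W_2(1,\theta)\eta_1'\rangle=0 .$$

So $W_1(1,\cdot)$ and $W_2(1,\cdot)$ are constant. The second is odd, hence zero.

Next take the profile $m^*$ with wave number $k'$ in place of $k$, and $\psi=\varepsilon e^{ik'x_1}$. Then $D^2$ and $E_0(m-C)$ are $O((k'-k)^2)$. So is $E(m)-E_*$, because the energy was made stationary in $k$. Since $\omega=k'-k$, the constant $W_1(1,\cdot)$ also vanishes.

In view of their form, $|W_1|\lesssim\varepsilon^4\rho|\rho-1|$ and $|W_2|\lesssim\varepsilon^4|\rho-1|$. Since $r|\omega|+|\nabla r|\lesssim\mathcal D$, both linear terms in (18) are $O(\varepsilon^2|r-\varepsilon|\,\mathcal D)=O(\varepsilon\mathcal D^2)$. This proves (13).

### 4.4 Choice of the modulation

It remains to prove (14). Let $\Pi_0$ be a smooth radial multiplier supported in $|\xi|\le k_c/2$ and equal to $1$ near the origin. Let $\Pi_1$ be one supported in $k_c/2\le|\xi|\le3k_c/2$ and equal to $1$ near $|\xi|=k_c$. For any field $v$, set

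$$n[v]=\Pi_0\,\frac1d\int_Iv_\parallel\,dz,\qquad u[v]=\Pi_1\int_Ia\,v_3\,dz .$$

With $n=n[v]$ and $u=u[v]$, we have the linear estimate

$$\|\nabla n\|+\|(\Delta+k^2)u\|+\|\nabla\varphi[v^+]\|+\|v-n-(b\nabla u/k,\,au)\|_{H^1}\lesssim E_0(v)^{1/2}. \tag{20}$$

It is checked for each Fourier component, starting from

$$E_0(v)\ge\tfrac12\|\nabla v\|^2+\|\nabla\varphi[v]\|^2-O(\|v_3\|^2).$$

Regularity and (4) give $E_0\gtrsim\|v_3\|^2$ for $v^+$ at all $\xi$, and for $v^-$ away from the circle $|\xi|=k$. In these cases (20) follows from Poincaré's inequality in $z$.

Near the circle, put $k'=|\xi|$. The form on $v^-$ is $\mathcal F_{k'}-\Lambda(k')\|a\|^2$ plus a term $\gtrsim(k'-k)^2\|a\|^2$, in addition to the exchange energy of the transverse component. The first part controls the $H^1$ distance from the span of the simple mode at $k'$. That mode depends smoothly on $k'$, so (20) holds here too.

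Given a configuration $m$, we choose

$$n=n[m],\qquad u=u[m],\qquad\psi=u-\frac ik\,\nu\cdot\nabla u .$$

Since $|m|=1$, these fields and their derivatives are bounded by fixed constants. With this choice $rV=\big(b(\nu\cdot\nabla u/k)\nu,\ au\big)$.

The integral $\int C_\parallel\,dz$ has zero $\theta$-mean. By the definition of $\varepsilon$, the integral $\int aC_3\,dz$ contains only harmonics $|j|\ge3$. So (16) shows that $n[C]$ and $u[C]$ are $O(\varepsilon D)$ in every Sobolev norm. Put

$$K^2=E_0(m-C)+\varepsilon^2\langle(r-\varepsilon)^2\rangle+\varepsilon^2D^2 .$$

Applying (20) to $m-C$, we get

$$m=n+(b\nabla u/k,\,au)+C+\varpi,$$
$$\|\nabla n\|+\|(\Delta+k^2)u\|+\|\nabla\varphi[(m-C)^+]\|+\|\varpi\|_{H^1}\lesssim K. \tag{21}$$

We now use the constraint $|m|=1$. Let $y(x)$ be the $L^2(I)$ norm of $\varpi(x,\cdot)$. Since $C=O(\varepsilon^2)$ and the other terms are bounded,

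$$|n|^2-1+2b\,n\cdot\nabla u/k+b^2|\nabla u|^2/k^2+a^2u^2=O(|\varpi|+\varepsilon^2).$$

The functions $1,b,b^2,a^2$ are independent (Section 3.4), so each of their coefficients is $O(y+\varepsilon^2)$. It follows that $\mathbf 1_{|n|<1/2}\lesssim y$ and $r^2\lesssim y+\varepsilon^2$. Distinguishing large from bounded $r/\varepsilon$, we also get

$$|r^2-\varepsilon^2|\lesssim y+\varepsilon|r-\varepsilon|.$$

Where $|n|\ge\frac12$, put $\sigma=\tau\cdot\nabla u/k$. The constraint reads, more precisely,

$$(|n|+\chi g+b\sigma)^2+\rho^2|U|^2=1+O(|\varpi|).$$

Its odd part in $z$ gives $|\sigma|\lesssim y$. Subtracting $(c+g)^2+|U|^2=1$ then gives $\big||n|-c\big|\lesssim y+\varepsilon|r-\varepsilon|$. Therefore

$$\|n-c\tau\|+\|n\cdot\nabla u\|\lesssim K .$$

The function $n\cdot\nabla u$ has bounded Fourier support, so its gradient is also $O(K)$ in norm. Hence $\|(\nabla^2u)\,n\|\lesssim K$. The trace of $\nabla^2u$ is controlled by (21), and we conclude that

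$$\|\nabla^2u+k^2u\,\nu\otimes\nu\|\lesssim K .$$

The real and imaginary parts of $\nabla\psi-ik\nu\psi$ are

$$\nabla u-\nu(\nu\cdot\nabla u)\qquad\text{and}\qquad-\big(\nabla(\nu\cdot\nabla u)+k^2u\nu\big)/k .$$

Both are $O(K)$ in norm by the last two estimates. For the same reason,

$$w=\varpi+(n-c\tau)+b\big(\nabla u-\nu(\nu\cdot\nabla u)\big)/k$$

is $O(K)$ in $H^1$. Finally $c\tau=(m-C)^+-w^+$, so $\|\nabla\varphi[\tau]\|\lesssim K$.

Thus $D\lesssim K$. For small $\varepsilon$ the term $\varepsilon^2D^2$ in $K^2$ is absorbed, which proves (14) and completes the proof of the Theorem.

## 5 Stripes in a parallel field

A field along $e_2$ adds $2h\langle\int(1-m_2)\,dz\rangle=h\|m-e_2\|^2$ to the energy, with $h>0$. The total energy is the quadratic form $E+h\|\cdot\|^2$ evaluated on $m-e_2$. Define $\Lambda$ and $Q_c(h)$ from this form.

*The Theorem then holds for every regular film, with the stripes parallel to the field and unique up to translation. Here $\Gamma$ is increased by $h\||V|^2\|^2$. Films with $d\le2$ and $0\le\kappa d\le2$ are regular for every $h$.*

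The proof changes in four places.

1. The eigenvalues $\lambda_j$ are shifted by $h$, and $\mathcal C$ gains the jointly convex term $h\|\beta\|^2/t$. Sections 2.1, 3.1, 3.2 and 3.4 remain valid.

2. In Section 4 we fix $n=\tau=e_2$, $c=1$ and $g=m_2-1$. The forms $E$ and $E_0$ include $h\|\cdot\|^2$, and $e_2$ is subtracted from $m$, $M$ and $M_0$ in their arguments. The second equation in (12) gains $h(g,\zeta)$ on the left. Formula (19) holds with $A=\|\nabla g\|^2+h\|g\|^2$.

3. The function $g$ no longer has zero mean. Let $\bar g(z)$ be its $\theta$-mean. The field $\chi\bar ge_2$ has the same charges as $X=(\chi-1)\bar ge_2$. By (3), any in-plane field satisfies $\|\nabla\varphi[X]\|^2\le\frac d2\|X\|\,\|\nabla_\parallel X\|$, which here is $O(\varepsilon D^2)$. So the first bound in (17) becomes $\sqrt\varepsilon D$, and the error in (13) becomes $O(\sqrt\varepsilon D^2)$. This is still absorbed.

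4. The term $h\|\cdot\|^2$ controls $\|(m-C)^+-e_2\|_{H^1}$ directly. Hence (21) holds with $n=e_2$, and the rest of Section 4.4 is unchanged.

The threshold $Q_c(h)$ is continuous, strictly increasing and unbounded, and $\delta_0$ is locally uniform in $h>0$. An ultrathin film with $Q>Q_c(0)$, however strong its anisotropy, therefore saturates exactly at the field where $Q_c(h)=Q$. Just below this field its ground state is made of straight periodic stripes.

## 6 Conclusions

The onset of stripes described variationally in [1] for a monolayer is a property of the true ground state of the three-dimensional model. For a volume anisotropy this holds at every thickness. The amplitude grows as $\sqrt{Q-Q_c}$ and the energy gain as $(Q-Q_c)^2$, so the transition is continuous.

The stripes always have a flux-closing component $b(z)$, which is absent from the monolayer theory. By (4), they also appear before any laterally uniform canted state can have negative energy.

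The result has three limits. The interval $\delta_0$ is not explicit, and the proof does not reach the regime of wide domains with narrow walls. For thick films with a surface anisotropy or in a field, regularity remains a hypothesis on the linear problem. Finally, thermal fluctuations have not been considered.
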